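# A short proof that chain polynomials have tilting objects, with a correction to the Hirano–Ouchi collection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof, over any field, that the category of maximally graded matrix factorizations of a chain polynomial has a full strong exceptional collection whose length is the Milnor number of the transposed polynomial. This is the main result of Hirano and Ouchi. We show that the particular collection they construct is full and exceptional but in general not strong. Twisting one block at each step of their recursion makes it strong.

## 1. Introduction

Fix a field $k$ and integers $a_1\ge2$ and $a_2,a_3,\ldots\ge1$. These are the exponents allowed in [HO, §§3.4 and 4]. The chain polynomial and its transpose are
$$f_n=x_1^{a_1}+x_1x_2^{a_2}+\dots+x_{n-1}x_n^{a_n},\qquad \tilde f_n=x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}.$$
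Let $\mathcal C_n$ be the homotopy category of maximally graded matrix factorizations of $f_n$. In particular, $\mathcal C_0=D^b(k)$.

Write $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_l\operatorname{Hom}(X,Y[l])$. A sequence $(T_1,\dots,T_r)$ is *exceptional* if $\operatorname{Hom}^\bullet(T_i,T_i)=k$ and $\operatorname{Hom}^\bullet(T_j,T_i)=0$ for $j>i$. It is *strong* if every $\operatorname{Hom}^\bullet(T_i,T_j)$ lies in degree $0$. It is *full* if it generates the triangulated category.

Hirano and Ouchi define exact functors $\psi_i:\mathcal C_{n-1}\to\mathcal C_n$ and $\phi_j:\mathcal C_{n-2}\to\mathcal C_n$, recalled in §2. They set $\mathcal E^0=(k)$ and
$$\mathcal E^n=\bigl(\psi_0\mathcal E^{n-1},\dots,\psi_{a_n-2}\mathcal E^{n-1},\ \phi_0\mathcal E^{n-2},\dots,\phi_{a_{n-1}-1}\mathcal E^{n-2}\bigr),$$
with no $\phi$-blocks when $n=1$. Their main theorem [HO, Theorems 1.5 and 4.1] asserts that $\mathcal E^n$ is a full strong exceptional collection, of length $\mu(\tilde f_n)$ if $a_n\ge2$. It follows that $\mathcal C_n$ has a tilting object.

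**The strongness of $\mathcal E^n$ is false as stated.** The last step of the proof in [HO, §4.3] uses that $\psi_j\mathcal E^{n-2}\subset\mathcal E^{n-1}$ for all $j\le a_{n-1}-1$. The definition gives this only for $j\le a_{n-1}-2$, and §6 gives counterexamples.

We therefore twist the last block by the Serre functor of $\mathcal C_{n-2}$. Write
$$X(\omega_m)=X(-\vec x_1-\dots-\vec x_m)[m],$$
where $\vec x_i=\deg x_i$. Set $\mathcal T^0=(k)$ and, again with no $\phi$-blocks when $n=1$,
$$\mathcal T^n=\Bigl(\psi_0\mathcal T^{n-1},\dots,\psi_{a_n-2}\mathcal T^{n-1},\ \phi_0\mathcal T^{n-2},\dots,\phi_{a_{n-1}-2}\mathcal T^{n-2},\ \phi_{a_{n-1}-1}\bigl(\mathcal T^{n-2}(\omega_{n-2})\bigr)\Bigr).$$

**Theorem.** *Let $n\ge1$.*

* **(a)** *Both $\mathcal E^n$ and $\mathcal T^n$ are full exceptional collections in $\mathcal C_n$. If $a_n\ge2$, their length is the Milnor number $\mu(\tilde f_n)$, taken over $\mathbb C$.*
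* **(b)** *The collection $\mathcal T^n$ is strong. Hence the direct sum of its members is a tilting object of $\mathcal C_n$.*
* **(c)** *Suppose that $a_1,\dots,a_n\ge2$. Then $\mathcal E^n$ is strong if and only if $n\le2$, or $n=3$ and $a_1=2$.*

### Previous results

Hirano and Ouchi obtain the full exceptional collection $\mathcal E^n$, over an algebraically closed field of characteristic zero, from variation of GIT quotients and global Knörrer periodicity. Aramaki and Takahashi [AT] construct another full exceptional collection by direct computation, but it is not strong in general.

Favero, Kaplan and Kelly [FKK] use variation of GIT quotients to obtain full exceptional collections for all invertible polynomials. They obtain tilting objects when each weight of the transpose divides its degree.

Full strong collections were constructed for $n=2$ by Habermann and Smith [HS], and for $n\le3$ by Kravets [K]. In three variables, Kravets already met a non-strong collection of the Hirano–Ouchi pattern and repaired it by moving one row of objects. Our twist is in the same spirit. I know of no argument other than that of [HO] for the existence of tilting objects for all chains.

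### What is new

The corrected collection in all dimensions, the criterion (c), and the proof are new. The objects, up to twist, are those of [HO].

All morphism spaces are read off from one Koszul lemma. Strongness is then a four-case induction, and fullness comes from one filtration. We use no GIT, Knörrer periodicity, singularity categories or generation theorems, and no result of [HO]. Beyond basic homological algebra, we quote only the Milnor–Orlik formula, to identify the length. We do not discuss the quiver presentation in [HO, §4.4].

## 2. Conventions

### Gradings

Put $S_n=k[x_1,\dots,x_n]$, $x_0=1$ and $\vec x_0=0$. As in [PV], we include the homological shift in the grading group. Let $\Gamma_n$ be the abelian group with generators $\delta,\vec x_1,\dots,\vec x_n$ and relations
$$\vec x_{i-1}+a_i\vec x_i=2\delta\qquad(1\le i\le n).$$
Declare $\delta$ odd and each $\vec x_i$ even. The even subgroup is the maximal grading group $L_n$, with $\deg f_n=2\delta$. Put
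$$e_i=\delta-\vec x_i,\qquad \omega_n=e_1+\dots+e_n.$$
We use two facts.

**(G1)** The group $\Gamma_n$ is obtained from $\Gamma_{n-1}$ by adjoining $\vec x_n$ with the single relation $a_n\vec x_n=2\delta-\vec x_{n-1}$. Hence $\mathbb Z\delta=\Gamma_0\subset\Gamma_1\subset\cdots$, and $\Gamma_n/\Gamma_{n-1}$ is cyclic of order $a_n$, generated by $e_n\equiv-\vec x_n$.

**(G2)** The homomorphism $\Gamma_n\to\mathbb Q$ with $2\delta\mapsto1$ sends every $\vec x_i$ into $(0,1)$, by induction on $i$. Hence the graded pieces of $S_n$ are finite-dimensional, and the piece of degree $0$ is $k$.

### Factorizations

Let $S$ be a $\Gamma_n$-graded polynomial ring, and let $w\in S$ have degree $2\delta$. A *factorization* of $w$ is a graded $S$-module $N$ with an endomorphism $d$ of degree $\delta$ such that $d^2=w$. It is a *matrix factorization* if $N$ is free of finite rank. Splitting $N$ into its even and odd parts recovers the usual $L_n$-graded definition.

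The twist $N(\gamma)$ has $N(\gamma)_\beta=N_{\beta+\gamma}$, with $d$ negated if $\gamma$ is odd. Thus $[1]=(\delta)$. The sign does not affect isomorphism classes, because the parity operator identifies $(N,d)$ with $(N,-d)$.

If $X$ is a matrix factorization of $w$ and $N$ is any factorization of $w$, then $\operatorname{Hom}_S(X,N)$ is a complex under the graded commutator with $d$. Denote its $\Gamma_n$-graded cohomology by $H(X,N)$. Since $X$ is free, short exact sequences in $N$ give long exact sequences.

For $X,Y\in\mathcal C_n$ we have $H(X,Y)_\gamma=\operatorname{Hom}(X,Y(\gamma))$. We record the dimensions in the formal sum
$$P(X,Y)=\sum_{\gamma\in\Gamma_n}\dim H(X,Y)_\gamma\;t^\gamma .$$
Then $P(X(\alpha),Y(\beta))=t^{\alpha-\beta}P(X,Y)$, and the coefficient of $t^{l\delta}$ in $P(X,Y)$ is $\dim\operatorname{Hom}(X,Y[l])$.

### The functors

For homogeneous $u,v$ with $\deg u+\deg v=2\delta$, the Koszul factorization of $uv$ is
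$$K(u,v)=S\oplus S\theta,\qquad d\theta=u,\quad d1=v\theta,\quad \deg\theta=\deg u-\delta.$$
The tensor product of factorizations of $w$ and $w'$, with the usual sign rule, is a factorization of $w+w'$.

When working in $\mathcal C_n$, we abbreviate
$$x=x_{n-2},\quad y=x_{n-1},\quad z=x_n,\quad b=a_{n-1},\quad c=a_n,$$
so that
$$f_n=f_{n-1}+z\cdot yz^{c-1}=f_{n-2}+y\cdot(xy^{b-1}+z^c).$$
The letters $E,E'$ denote objects of $\mathcal C_{n-1}$, and $F,F'$ denote objects of $\mathcal C_{n-2}$. They are regarded as $\Gamma_n$-graded by extension by zero. For $n=1$ we have $y=1$, and statements involving $F$ or $\phi$ are omitted.

Extending scalars to $S_n$, define
$$\psi E=E\otimes K(z,\,yz^{c-1}),\qquad \phi F=F\otimes K(y,\,xy^{b-1}+z^c),$$
$$\psi_iE=(\psi E)(ie_n),\qquad \phi_jF=(\phi F)\bigl(je_{n-1}+(c-1)e_n\bigr).$$
These functors commute with twists and cones. Written as matrices, they are exactly the functors of [HO, §4.1].

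## 3. Morphisms

The following lemma is standard; compare [D]. We write $Y/u$ for $Y/uY$.

**Lemma 1.** *Let $X$ and $Y$ be matrix factorizations over $S$ of $w+uv$ and $w$ respectively, with $u\ne0$. Then*
$$H(X,\,Y\otimes K(u,v))\cong H(X,\,Y/u)=H(X/u,\,Y/u),$$
$$H(Y\otimes K(u,v),\,X)\cong H(Y/u,\,X/u)(\deg u-\delta),$$
*where the last term in each line is computed over $S/u$.*

*Proof.* Killing $Y\otimes\theta$ and reducing modulo $u$ gives a surjection of factorizations $Y\otimes K(u,v)\to Y/u$. Its kernel is $Y\otimes(Su\oplus S\theta)$. The second factor is contracted by the homotopy $u\mapsto\theta$, $\theta\mapsto0$, so the kernel is contractible. This proves the first line.

Taking the dual basis gives $K(u,v)^\vee\cong K(u,-v)(\deg u-\delta)$. Hence
$$H(Y\otimes K(u,v),X)\cong H(Y,X\otimes K(u,-v))(\deg u-\delta),$$
and the first line gives the second. ∎

**Lemma 2.** *The following formulas hold, the first under the assumption $c\ge2$:*
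$$P(\psi E,\psi E')=(1+t^{e_n})\,P(E,E'),\tag{1}$$
$$P(\psi E,\phi F)=t^{e_n}\,P(E,\psi F),\tag{2}$$
$$P(\phi F,\psi E)=P(\psi F,E),\tag{3}$$
$$P(\phi F,\phi F')=(1+t^{\vec z}+\dots+t^{(c-1)\vec z})\,P(F,F').\tag{4}$$

*Proof.* The definitions give $(\phi F)/z=\psi F$, and $(\psi E)/z\cong E\oplus E(e_n)$ if $c\ge2$. So Lemma 1 with $u=z$ gives (1)–(3).

For (4), let $g\in S_{n-2}[z]$ be the reduction of $xy^{b-1}+z^c$ modulo $y$. It is monic of degree $c$ in $z$. Put $C=\operatorname{Hom}_{S_{n-2}}(F,F')$. By Lemma 1 with $u=y$, the space $H(\phi F,\phi F')$ is the cohomology of
$$\operatorname{Hom}_{S_{n-2}[z]}\bigl(F\otimes K(0,g),\,F'[z]\bigr).$$
This complex is the cone of the injective map $g:C[z](-c\vec z)\to C[z]$. It is therefore quasi-isomorphic to $C[z]/g=C\oplus zC\oplus\dots\oplus z^{c-1}C$. ∎

**Corollary 3.** *Let $0\le i\le c-2$, $\ 0\le i'\le c-1$ and $0\le j,j'\le b-1$. There are isomorphisms of graded vector spaces*
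$$\begin{aligned}
&\text{(A)}&\operatorname{Hom}^\bullet(\psi_iE,\psi_{i'}E')&\cong\operatorname{Hom}^\bullet(E,E')&&\text{if } i'\in\{i,i+1\},\\
&\text{(B)}&\operatorname{Hom}^\bullet(\psi_iE,\phi_jF)&\cong\operatorname{Hom}^\bullet(E,\psi_jF)&&\text{if } i=c-2,\\
&\text{(C)}&\operatorname{Hom}^\bullet(\phi_jF,\psi_{i'}E)&\cong\operatorname{Hom}^\bullet(\psi_jF,E)&&\text{if } i'=c-1,\\
&\text{(D)}&\operatorname{Hom}^\bullet(\phi_jF,\phi_{j'}F')&\cong\operatorname{Hom}^\bullet(F,F')&&\text{if } j=j'.
\end{aligned}$$
*In each line, the left side vanishes if the stated condition fails.*

*Proof.* By Lemma 2, the series $P$ of the four pairs on the left are, in order,
$$\begin{gathered}
(t^{(i-i')e_n}+t^{(i+1-i')e_n})\,P(E,E'),\\
t^{(i+2-c)e_n}\,P(E,\psi_jF),\\
t^{(c-1-i')e_n}\,P(\psi_jF,E),\\
t^{(j-j')e_{n-1}}(1+t^{\vec z}+\dots+t^{(c-1)\vec z})\,P(F,F').
\end{gathered}$$
We need the terms with exponent in $\mathbb Z\delta$. Each factor $P(-,-)$ is supported on $\Gamma_{n-1}$, and each displayed coefficient of $e_n$ or $\vec z$ has absolute value less than $c$. By (G1), a term can contribute only if that coefficient is zero.

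In the last line, $P(F,F')$ is supported on $\Gamma_{n-2}$ and $|j-j'|<b$. So (G1) also forces $j=j'$. ∎

By (A) and (D), the functors $\psi_i$ for $i\le c-2$ and the functors $\phi_j$ preserve exceptional collections. By (A), (C) and (D), there are no morphisms of any degree from a later block to an earlier one. By induction, **$\mathcal E^n$ and $\mathcal T^n$ are exceptional.**

## 4. Strongness

For the induction we add one extra block to $\mathcal T^n$. Put $\mathcal U^0=\mathcal T^0$ and
$$\mathcal U^n=\mathcal T^n\ \cup\ \psi_{a_n-1}\bigl(\mathcal T^{n-1}(\omega_{n-1})\bigr).$$
The definition of $\mathcal T^n$ gives
$$\psi_jF\in\mathcal U^{n-1}\quad\text{for every member }\phi_jF\text{ of }\mathcal T^n.\tag{5}$$

We need a special case of Serre duality, which Lemma 2 already contains. A bar denotes the substitution $t^\gamma\mapsto t^{-\gamma}$.

**Lemma 4.** *If $X\in\mathcal T^n$ and $Y\in\mathcal U^n$, then $P(Y,X)=t^{\omega_n}\overline{P(X,Y)}$. In particular,*
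$$\dim\operatorname{Hom}(Y,X(\omega_n)[l])=\dim\operatorname{Hom}(X,Y[-l]).$$

*Proof.* We use induction, the case $n=0$ being clear. The identity is unaffected by twisting either object or by exchanging the two objects. This leaves three cases.

For $(\psi E,\psi E')$ we have $c\ge2$, because $\mathcal T^n$ has a $\psi$-block. Use (1), the identity for $(E,E')$, and $t^{e_n}(1+t^{-e_n})=1+t^{e_n}$.

For $(\psi E,\phi F)$, use (2), (3) and the identity for $(E,\psi F)$. The latter is available by (5).

For $(\phi F,\phi F')$, use (4), the identity for $(F,F')$, and $\omega_n-\omega_{n-2}=(c-1)\vec z$. ∎

Call a pair $(X,Y)$ *pure* if $\operatorname{Hom}(X,Y[l])=0$ for all $l\neq0$. The next proposition proves part (b) of the theorem.

**Proposition 5.** *Every pair $(X,Y)$ with $X\in\mathcal T^n$ and $Y\in\mathcal U^n$ is pure.*

*Proof.* We use induction, the case $n=0$ being clear. The statement for $n-1$ and Lemma 4 show that
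$$(Z,E')\text{ is pure whenever }Z\in\mathcal U^{n-1}\text{ and }E'\in\mathcal T^{n-1}(\omega_{n-1}).\tag{6}$$
By Corollary 3, either $\operatorname{Hom}^\bullet(X,Y)=0$, or it is isomorphic to $\operatorname{Hom}^\bullet$ of one of the following pairs.

* **(A)** $(E,E')$, where $E\in\mathcal T^{n-1}$ and $E'$ lies in $\mathcal T^{n-1}$ or in $\mathcal T^{n-1}(\omega_{n-1})$. This is pure by induction or by (6), respectively.
* **(B)** $(E,\psi_jF)$, where $E\in\mathcal T^{n-1}$. This is pure by (5) and induction.
* **(C)** $(\psi_jF,E')$, where $E'\in\mathcal T^{n-1}(\omega_{n-1})$ because $i'=c-1$. This is pure by (5) and (6).
* **(D)** $(F,F')$, where both objects lie in $\mathcal T^{n-2}$ or both lie in $\mathcal T^{n-2}(\omega_{n-2})$, because $j=j'$. This is pure by induction. ∎

## 5. Fullness and length

Let $(T_1,\dots,T_r)$ be $\mathcal E^n$ or $\mathcal T^n$. We prove fullness by induction on $n$, the case $n=0$ being clear. Short exact sequences are used for the same purpose in [AT] and [K]. Here one filtration suffices.

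### Step 1. Reduction to an orthogonal object

By (1), (4) and induction, each $H(T_s,T_s)$ is finite-dimensional. So the kernel of $S_n\to H(T_s,T_s)$ has finite codimension. For any $X\in\mathcal C_n$, this kernel annihilates the finitely generated $S_n$-module $H(X,T_s)$. Hence $H(X,T_s)$ is finite-dimensional.

We can therefore apply the usual mutation argument [B]. For $s=1,\dots,r$ in turn, replace $X$ by the cone of the canonical map
$$X\to\operatorname{Hom}^\bullet(X,T_s)^*\otimes T_s.$$
Since the collection is exceptional, each replacement kills $\operatorname{Hom}^\bullet(X,T_s)$ and preserves the vanishing for earlier indices. If the final object is zero, the original one lies in the subcategory generated by the $T_s$.

So assume that $\operatorname{Hom}^\bullet(X,T_s)=0$ for all $s$. We must show that $X\cong0$. The collections in $\mathcal C_{n-1}$ and $\mathcal C_{n-2}$ are full by induction, and so are their twists. Hence
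$$\operatorname{Hom}^\bullet(X,\psi_iE)=0=\operatorname{Hom}^\bullet(X,\phi_jF)\tag{7}$$
for all $E\in\mathcal C_{n-1}$, $F\in\mathcal C_{n-2}$, $0\le i\le c-2$ and $0\le j\le b-1$.

### Step 2. The filtration

Call a factorization $N$ of $f_n$ *null* if $H(X,N)$ vanishes in all degrees in $\mathbb Z\delta$. If two terms of a short exact sequence are null, so is the third.

Fix $E\in\mathcal C_{n-1}$. We also regard $E=E[z]/z$ as a factorization of $f_n$. Consider the factorization
$$N=\bigl(E[z]/yz^c\bigr)(\vec z)$$
of $f_n$. It is null by Lemma 1, because $K(yz^c,1)$ is contractible. The filtration $N\supset zN\supset\dots\supset z^cN\supset0$ has successive quotients
$$E(\vec z),\qquad E(-i\vec z)\ \ (0\le i\le c-2),\qquad (E/y)[z]\bigl(-(c-1)\vec z\bigr).$$

The middle quotients are null by (7), since Lemma 1 gives
$$H(X,E(-i\vec z))\cong H(X,\psi_iE[-i]).$$

The last quotient is zero if $n=1$. If $n\ge2$, then $E/y$ is a $\Gamma_{n-1}$-graded matrix factorization of $f_{n-2}$ over $S_{n-2}$. Splitting it along the cosets of $\Gamma_{n-2}$ gives
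$$E/y=\bigoplus_{j=0}^{b-1}F_j(je_{n-1}),\qquad F_j\in\mathcal C_{n-2}.$$
By Lemma 1, applying $H(X,-)$ to the last quotient gives $\bigoplus_jH(X,\phi_jF_j[1-c])$. So this quotient is also null by (7).

It follows that the first quotient $E(\vec z)$ is null. Thus $E(-i\vec z)$ is null for $-1\le i\le c-2$. These $c$ degrees represent all cosets of $\Gamma_{n-1}$ in $\Gamma_n$, and $E$ may be replaced by any twist by an element of $\Gamma_{n-1}$. Therefore
$$H(X/z,E)=H(X,E)=0\qquad\text{for all }E\in\mathcal C_{n-1}.\tag{8}$$

### Step 3. Nakayama's argument

Splitting along the cosets of $\Gamma_{n-1}$ writes $X/z$ as a direct sum of twists of objects of $\mathcal C_{n-1}$. So (8) gives $H(X/z,X/z)=0$, and $X/z$ is contractible.

Lift a contracting homotopy to a map $h:X\to X$ of degree $-\delta$. The endomorphism $dh+hd$ has degree $0$ and is the identity modulo $z$. Its determinant has degree $0$, so by (G2) it is the constant $1$. Thus $X$ has a null-homotopic automorphism, and $X\cong0$. This proves fullness.

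### Length

Both collections have length $\nu_n$, where
$$\nu_0=1,\qquad \nu_1=a_1-1,\qquad \nu_n=(a_n-1)\nu_{n-1}+a_{n-1}\nu_{n-2}.$$
By induction, $\nu_n=a_n\nu_{n-1}+(-1)^n$, so
$$\nu_n=a_1\cdots a_n\sum_{i=0}^n\frac{(-1)^i}{a_1\cdots a_i}.$$

The Milnor–Orlik formula [MO] says that a complex weighted homogeneous polynomial of degree $1$, with positive weights $p_i$ and an isolated critical point, has Milnor number $\prod_i(1-p_i)/p_i$. If $a_n\ge2$, it applies to the chain polynomial $\tilde f_n$. The weights satisfy $a_ip_i=1-p_{i+1}$, with $p_{n+1}=0$. Hence
$$\mu(\tilde f_n)=\prod_{i=1}^n\frac{a_i(1-p_i)}{1-p_{i+1}}=a_1\cdots a_n(1-p_1)=\nu_n.$$
This completes the proof of parts (a) and (b). ∎

## 6. The twist cannot be omitted

We prove part (c), so assume that $a_1,\dots,a_n\ge2$.

For $n\le2$ we have $\mathcal E^n=\mathcal T^n$, since $\omega_0=0$. If $a_1=2$, then $2e_1=0$, and the only member $K(x_1,x_1)$ of $\mathcal T^1$ is isomorphic to its twist by $\omega_1=e_1$, by exchanging the two generators. So $\mathcal E^3$ and $\mathcal T^3$ have isomorphic members. In these cases $\mathcal E^n$ is strong by (b).

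Now let $n\ge3$. Put $m=n-2$, $a=a_m$ and $G=\psi^{n-3}k\in\mathcal E^{n-3}$. The objects
$$X=\psi_{c-2}\,\phi_{a-1}G,\qquad Y=\phi_{b-1}\,\psi_0G$$
belong to $\mathcal E^n$. By (B) in $\mathcal C_n$ and then (C) in $\mathcal C_{n-1}$,
$$\operatorname{Hom}^\bullet(X,Y)\cong\operatorname{Hom}^\bullet(\phi_{a-1}G,\ \psi_{b-1}\psi_0G)\cong\operatorname{Hom}^\bullet(\psi_{a-1}G,\ \psi_0G).$$
Repeated use of (1) gives
$$P(\psi_{a-1}G,\psi_0G)=t^{(a-1)e_m}\prod_{i=1}^m(1+t^{e_i}).$$

If $n=3$, the exponent $a_1e_1=(a_1-2)\delta$ occurs. So $\operatorname{Hom}(X,Y[a_1-2])\ne0$, and $\mathcal E^3$ is not strong when $a_1\ge3$.

If $n\ge4$, the exponent $ae_m+e_{m-1}=(a-1)\delta$ occurs. So $\operatorname{Hom}(X,Y[a-1])\ne0$, and $\mathcal E^n$ is not strong. ∎

**Example.** The failure can be checked directly for $f_3=x^3+xy^2+yz^2$. Put
$$A=K(x,x^2+y^2)\otimes K(z,yz),\qquad B=K(x,x^2)\otimes K(y,xy+z^2).$$
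Then $X=A(-2\vec x-\vec y)[3]$ and $Y=B(-\vec y-\vec z)[2]$ belong to $\mathcal E^3$, and
$$\operatorname{Hom}(X,Y[1])=H(A,B)_{2\vec x-\vec z}.$$
Applying Lemma 1 twice identifies $H(A,B)$ with the cohomology of the $k[z]$-dual of $A/(x,y)=K(0,0)\otimes K(z,0)$. The functional dual to $\theta\otimes\theta$ is a cocycle. It is not a coboundary, since all coboundaries are divisible by $z$. Its degree is $2\delta-\vec x-\vec z=2\vec x-\vec z$. Hence $\operatorname{Hom}(X,Y[1])\neq0$.
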